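\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\tG}{\tilde{\mathcal{G}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bH}{\bar{H}}
\newcommand{\Lc}{L^{(c)}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\en}{\mathcal{H}}
\newcommand{\dist}{\operatorname{dist}}

\title{\bf Optimal rates of convergence\\ in weak KAM theory for random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent Soga's weak KAM theory for controlled random walks on a grid of size $h$ in $\T^d$ recovers the effective Hamiltonian up to $O(\sqrt h)$ if the mesh ratio is small. We find the exact threshold for the mesh ratio and prove the optimal estimate $O(h)$ below it. For arbitrary ratios we identify the limit and the optimal rate, which is $h$ for $d=1$, $h^{2/3}$ for autonomous problems and $h^{1/2}$ in general. A smooth example shows that the error need not have a first-order expansion.
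\end{abstract}

\tableofcontents

\section{Introduction}

We determine, for every hyperbolic scaling, how fast the minimal average action of controlled random walks converges.

\subsection{Random walk with a speed limit}

Let $L(x,t,\zeta)$ be a Tonelli Lagrangian on $\T^d\times\T\times\R^d$, let $\Lc:=L-c\cdot\zeta$, and let $\bH(c)$ be the effective Hamiltonian, so that $-\bH(c)$ is the least long-time average of $\Lc$ along curves. For a mesh $\delta=(h,\tau)$ with ratio $\lambda:=\tau/h$, Soga \cite{S} replaces curves by random walks. A walk jumps from $(x,t)$ to $(x+h\omega,t-\tau)$, where $\omega\in B:=\{\pm e_1,\ldots,\pm e_d\}$, with probability
\begin{equation}\label{rho}
\rho(\omega;\xi):=\frac1{2d}-\frac\lambda2\,\omega\cdot\xi,\qquad \xi\in\Xi:=[-R,R]^d,\quad R:=\frac1{d\lambda}.
\end{equation}
The control $\xi$ is the mean velocity, and the jump costs $\tau\Lc(x,t-\tau,\xi)$. Let $-\bH_\delta(c)$ be the least expected cost per unit time. The weak KAM theory of \cite{S} is built for $\lambda_0\le\lambda<\lambda_1$, where $\lambda_1$ is a small constant that comes from a priori estimates. Its quantitative link with the exact theory is \cite[Theorem 3.9]{S}:
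\begin{equation}\label{soga}
|\bH_\delta(c)-\bH(c)|\le C\sqrt h\qquad\mbox{for $c$ in a compact set $P$.}
\end{equation}

The minimizing problem itself makes sense for every $\lambda$. Let $-\bH^\lambda(c)$ be the least long-time average of $\Lc$ along curves that obey the speed limit $|\gamma'|_\infty\le R$. Set
\begin{equation}\label{margin}
s(c):=\min_\mu\,\max_{(x,t,\zeta)\in{\rm supp}\,\mu}|\zeta|_\infty,\qquad m:=R-s(c),\qquad m_\pm:=\max\{\pm m,0\},
\end{equation}
where $\mu$ runs over the Mather measures of $\Lc$. Our main result is that {\it $\bH^\lambda(c)=\bH(c)$ if and only if $m\ge0$, and that, uniformly for $c\in P$ and $\lambda$ in any compact subset of $(0,\infty)$,}
\begin{equation}\label{main}
|\bH_\delta(c)-\bH^\lambda(c)|\le C\times
\begin{cases}
h&\mbox{if $d=1$},\\
h+(m_-h)^{2/3}&\mbox{if $L$ is autonomous},\\
h+\min\{\sqrt h,\,(h/m_+)^2\}&\mbox{in general},
\end{cases}
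\end{equation}
{\it where $h/0:=\infty$. Each of the three bounds is attained, up to a constant factor, by an explicit Lagrangian.}

Thus $d\lambda s(c)\le1$ is the exact CFL condition for $\bH_\delta(c)\to\bH(c)$, and the error is $O(h)$ whenever it holds strictly. This is the case for each $\lambda<\lambda_1$, so $\sqrt h$ can be replaced by $h$ in \eqref{soga}. The rate $\sqrt h$ does occur, but only for time-dependent problems with $d\ge2$ whose mesh ratio approaches or exceeds the threshold.

One might hope to go on to an expansion $\bH_\delta(c)=\bH(c)+a(c)h+o(h)$ for small fixed $\lambda$. We disprove this: {\it for $d\ge2$ there is an autonomous $C^\infty$-Lagrangian for which no $c\in P$ admits such an expansion.} We also answer two questions left open in Subsections 3.1 and 3.4 of \cite{S}. In the setting of that paper, the weak KAM solution on the grid is unique up to constants in every dimension, and the Mather measure on the grid charges every grid point. We do not discuss rates of convergence of weak KAM solutions.

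Section 2 treats the problem on a fixed grid and provides two lemmas for passing between walks and curves. Section 3 proves the first and third bounds of \eqref{main} and their optimality. Section 4 does the same for the second bound and constructs the example without expansion.

\subsection{Related literature}

For $d=1$, the equation behind \eqref{rho} is the Lax-Friedrichs scheme. Nishida-Soga \cite{NS} and Soga \cite{S1} obtain its periodic solutions and their uniqueness, and \cite{S} develops the theory in any dimension. Averboukh \cite{Av} uses continuous-time Markov chains on a lattice for autonomous problems, and obtains the rate $\sqrt h$ for the effective Hamiltonian under weaker regularity assumptions. Deterministic discretizations of the Lax-Oleinik semigroup are studied by Bouillard-Faou-Zavidovique \cite{BFZ} and Camilli-Mendico \cite{CM}. The estimate $O(\tau+h/\tau)$ of \cite{CM} is again $O(\sqrt h)$ at best. To our knowledge, \eqref{soga} has not been improved.

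The closest first-order results concern the equation $H(x,c+v_x)-\ep\Delta v=\bH^\ep(c)$. The bound $\bH^\ep-\bH=O(\ep)$ appears under additional hypotheses in Evans \cite{E}, Anantharaman-Iturriaga-Padilla-S\'anchez Morgado \cite{AIPS} and Yu \cite{Y}. Tu-Zhang \cite{TZ} prove it for autonomous Tonelli Hamiltonians with a growth condition, by differentiating the equation and integrating against stochastic Mather measures. The viscous problem has no speed limit, so the threshold and the slower rates in \eqref{main} do not arise there.

Our proofs use no regularity of solutions on the grid. The splitting of a walk into its drift and a martingale is taken from \cite{S}. The new point is to attach to a walk a curve that depends on the {\it future} of this martingale, which makes the first variation of the action vanish on average. The balance that produces the exponent $2/3$ is familiar from singular control with small transaction costs; see Jane\v{c}ek-Shreve \cite{JS}.

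Non-convergence of principal eigenvalues of linear operators is shown by Bai-Xu-Zhang-Zhou \cite{BXZZ} for large advection, and by Zhang \cite{Z} for small diffusion with a Lipschitz drift on an interval. For non-convergence of solutions in the vanishing viscosity limit, see the account of an example of Liu-Tran-Yu in Mitake-Ni-Tran \cite{MNT}. Our example shares with these the idea of alternating two behaviors along a sequence of scales. It is a Lagrangian of Ma\~n\'e's type, built on a heteroclinic cycle which is a degenerate version of Bowen's eye \cite{Ta}.

\section{Random walk and cell problem on grid}

We assume the following:
\begin{enumerate}
\item[(L1)] $L:\T^d\times\T\times\R^d\to\R$ is $C^2$,
\item[(L2)] $L_{\zeta\zeta}$ is positive definite,
\item[(L3)] $L/|\zeta|\to\infty$ uniformly as $|\zeta|\to\infty$,
\item[(L4)] the Euler-Lagrange flow is complete.
\end{enumerate}
In \cite{S}, a growth condition on $L_x$ is imposed for the sake of (L4); all our examples satisfy that condition too. Fix a compact set $P\subset\R^d$ and arbitrary $0<\lambda_0<\Lambda$. We take $c\in P$, $h^{-1},\tau^{-1}\in2\N$, $\lambda_0\le\lambda\le\Lambda$ and $h$ small. The constants $C$ are independent of $\delta$ and $c$. We often omit the argument $c$.

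A compactly supported probability measure $\mu$ on $\T^d\times\T\times\R^d$ is {\it closed} if $\int(f_t+\zeta\cdot f_x)d\mu=0$ for all $f\in C^1(\T^d\times\T)$. We use the following standard facts \cite{Mather, Mane, CIS, Be}.
\begin{enumerate}
\item[(W1)] Every curve on every bounded interval satisfies $\int(\Lc+\bH)\,dt\ge-C$.
\item[(W2)] The minimum of $\int\Lc d\mu$ over closed measures is $-\bH(c)$. The minimizers, called Mather measures, are invariant under the Euler-Lagrange flow and are supported in a compact set independent of $c\in P$.
\item[(W3)] Orbits in the support of a Mather measure satisfy $\int(\Lc+\bH)\,dt\le C$ on every bounded interval.
\end{enumerate}
By (W2) and weak compactness, the minimum in \eqref{margin} is attained.

\subsection{Weak KAM solution and Mather measure on grid}

The walks live on $\tG_\delta:=\{(hj,\tau k)\,|\,j\in\Z^d,\ k\in\Z,\ j^1+\cdots+j^d+k\mbox{ odd}\}$. ``Periodic'' means $\Z^{d+1}$-periodic. For $\xi\in\Xi$, define
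\begin{align*}
\A^\xi f(x,t)&:=\frac1\tau\Big(\sum_{\omega\in B}\rho(\omega;\xi)f(x+h\omega,t-\tau)-f(x,t)\Big),\\
\E^\xi f(x,t)&:=\Lc(x,t-\tau,\xi)+\A^\xi f(x,t).
\end{align*}
The jump $h\omega$ has mean $-\tau\xi$ and second moment matrix $(h^2/d)\,{\rm Id}$. The cell problem is
\begin{equation}\label{cell}
\min_{\xi\in\Xi}\E^\xi v(x,t)=-\bH_\delta(c)\qquad\mbox{on $\tG_\delta$}.
\end{equation}
The minimizer $\xi^\ast(x,t)$ is unique by (L2). Where it lies in the interior of $\Xi$, \eqref{cell} is the equation $D_tv+H(x,t-\tau,c+D_xv)=\bH_\delta(c)$ of \cite{S}, with $H$ the Legendre transform of $L$. The solutions constructed in \cite{S} satisfy $|\xi^\ast|_\infty\le(d\lambda_1)^{-1}<R$, so they solve \eqref{cell}.

A probability measure $\mu$ on $(\tG_\delta/\Z^{d+1})\times\Xi$ is {\it holonomic} if $\int\A^\xi f\,d\mu=0$ for all periodic $f$. A {\it Mather measure on the grid} is a holonomic measure that minimizes $\int\Lc(x,t-\tau,\xi)d\mu$. The minimizing measures of \cite{S} are of this kind, by Proposition 3.4 and Theorem 3.5 there and the next theorem.

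\begin{Thm}\label{grid}
\begin{enumerate}
\item For every $\delta$ and $c$, there is exactly one number $\bH_\delta(c)$ for which \eqref{cell} has a periodic solution $\bar v$. Mather measures on the grid exist and have action $-\bH_\delta(c)$.
\item Suppose that the control $\xi^\ast$ of $\bar v$ takes values in the interior of $\Xi$, as it does in \cite{S}. Then, for every space-periodic $v$ that satisfies \eqref{cell} for $t>0$, the difference $v-\bar v$ converges exponentially to a constant as $t\to\infty$. In particular, $\bar v$ is unique up to constants. The Mather measure on the grid is unique and charges every grid point.
\end{enumerate}
\end{Thm}
\begin{proof}
1. For $\alpha>0$, the contraction principle gives a periodic solution of $\alpha v_\alpha=\min_\xi\E^\xi v_\alpha$, and $|\alpha v_\alpha|\le C$. Taking $\xi=0$, we see that $w:=\max v_\alpha-v_\alpha\ge0$ satisfies $w(x+h\omega,t-\tau)\le2d(w(x,t)+C\tau)$ for all $\omega\in B$. Every point of the finite set $\tG_\delta/\Z^{d+1}$ can be reached from a zero of $w$, so $w$ is bounded independently of $\alpha$. A subsequence $\alpha\to0$ yields a solution of \eqref{cell}.

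For holonomic $\mu$, we have $\int\Lc(x,t-\tau,\xi)d\mu=\int\E^\xi\bar v\,d\mu\ge-\bH_\delta$. Equality holds exactly when $\mu$ is carried by the graph of $\xi^\ast$, that is, when it is the lift of a stationary distribution of the Markov chain controlled by $\xi^\ast$. Such a distribution exists. This also determines $\bH_\delta$.

2. We use Doeblin's argument. Let $w:=v-\bar v$ and $\rho_0:=\min\rho(\omega;\xi^\ast)>0$. Testing each of the two equations with the minimizer of the other, we find that $\min w(\cdot,t)$ is nondecreasing and that
$$w(x,t)\le\sum_{\omega\in B}\rho(\omega;\xi^\ast(x,t))\,w(x+h\omega,t-\tau).$$
In $l:=d/(2h)$ jumps, the chain goes from any point at time $t$ to any given point at time $t-l\tau$, modulo $\Z^d$, with probability at least $\rho_0^l$. Hence
$${\rm osc}\,w(\cdot,t)\le(1-\rho_0^l)\,{\rm osc}\,w(\cdot,t-l\tau).$$
Since $\max w(\cdot,t)$ is nonincreasing, $w$ converges exponentially. The chain is irreducible, so its stationary distribution is unique and positive.
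\end{proof}

If $\mu_\delta$ is a Mather measure on the grid and $f$ is periodic, then
\begin{equation}\label{test}
\min_{x,t,\xi}\E^\xi f\le\int\E^\xi f\,d\mu_\delta=-\bH_\delta\le\max_{x,t}\min_\xi\E^\xi f.
\end{equation}
For the last inequality, integrate against a stationary distribution of the control that minimizes $\E^\xi f$.

\subsection{Effective Hamiltonian with a speed limit}

We call a Lipschitz curve {\it admissible} if $\gamma'\in\Xi$ a.e. For $T\in\N$, let $A_T(x)$ be the least action $\int_{-T}^0\Lc dt$ of admissible curves with $\gamma(0)=x$. The sequence $\max A_T$ is subadditive and $\min A_T$ is superadditive. They differ by at most $C$, because any two points of $\T^d$ are joined by an admissible segment of duration $\lceil d\Lambda\rceil$. Hence there is a number $\bH^\lambda(c)$ such that
\begin{equation}\label{AT}
|A_T(x)+T\bH^\lambda(c)|\le C\qquad\mbox{for all $x$ and $T$}.
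\end{equation}
In particular, $\int(\Lc+\bH^\lambda)dt\ge-C$ for all admissible curves on all bounded intervals.

\begin{Prop}\label{cfl}
We have $\bH^\lambda(c)\le\bH(c)$, with equality if and only if $m\ge0$.
\end{Prop}
\begin{proof}
The inequality follows from (W1). If $m\ge0$, some Mather measure has admissible orbits, and (W3) gives equality. Conversely, the time averages along minimizers of $A_T$ accumulate on a closed measure with action $-\bH^\lambda$ and velocities in $\Xi$. If $\bH^\lambda=\bH$, it is a Mather measure by (W2), so $s(c)\le R$.
\end{proof}

\subsection{From walks to curves and back}

We index the steps by $k=0,1,\ldots$, where step $k$ starts at time $-k\tau$. Controls may depend on the history of the walk. Let $E_k$ denote expectation conditioned on the history up to $x_k$. A controlled walk satisfies
$$x_{k+1}=x_k-\tau\xi_k+\nu_k,\qquad E_k[\nu_k]=0,\quad E_k[|\nu_k|^2]\le h^2,\quad|\nu_k|\le2h.$$
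A {\it polygon} is a sequence with $\gamma_{k+1}=\gamma_k-\tau\zeta_k$, identified with its linear interpolation. For $T\in\N$ and $n:=T/\tau$, set
$$S(x,\xi):=\frac1n\sum_{k=0}^{n-1}L_k(x_k,\xi_k),\qquad L_k(x,\zeta):=\Lc(x,-(k+1)\tau,\zeta).$$
We have the following for every $T$.
\begin{enumerate}
\item[(a)] An admissible polygon satisfies $S(\gamma,\zeta)\ge-\bH^\lambda-C(h+1/T)$. A polygon with $|\zeta_k|\le C$ satisfies $S(\gamma,\zeta)\ge-\bH-C(h+1/T)$.
\item[(b)] Some controlled walk satisfies $E[S(x,\xi)]\le-\bH_\delta$.
\item[(c)] There is a grid point $x_0$ from which every controlled walk satisfies $E[S(x,\xi)]\ge-\bH_\delta$. There is an admissible polygon with $\gamma_0=x_0$ and $S(\gamma,\zeta)\le-\bH^\lambda+C(h+1/T)$.
\end{enumerate}
Indeed, (a) follows from \eqref{AT} and (W1). Iteration of \eqref{cell} gives
$$\bar v(x_0,0)=\min E[TS(x,\xi)+\bar v(x_n,0)]+T\bH_\delta.$$
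Starting at a minimum point of $\bar v(\cdot,0)$ gives (b), and starting at a maximum point gives the first part of (c). For the second part, sample a minimizer of $A_T(x_0)$ at the times $-k\tau$ and apply Jensen's inequality on each step.

By periodicity, for all $y\in\R^d$ and bounded $\zeta,F$, we have
\begin{equation}\label{taylor}
\big|L_k(x+y,\zeta+F)-L_k(x,\zeta)-DL_k(x,\zeta)\cdot(y,F)\big|\le C(|y|^2+|F|^2).
\end{equation}

Our first construction turns a walk into a random polygon. Let $a_k\in[0,1]$ be determined by the history up to $x_k$. Define
\begin{equation}\label{future}
y_k:=\sum_{j=k}^{n-1}\pi_{k,j}\,\nu_j,\qquad\pi_{k,j}:=\prod_{i=k}^j\frac1{1+\tau a_i},\qquad\gamma_k:=x_k+y_k.
\end{equation}
Then $(1+\tau a_k)y_k=y_{k+1}+\nu_k$, and $\pi_{k,j}$ is determined by the history up to $x_j$. Therefore $\gamma$ is a polygon with
\begin{equation}\label{velocity}
\zeta_k=\xi_k-a_ky_k,\qquad E_k[y_k]=0.
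\end{equation}

\begin{Lemma}\label{smoothing}
Let $a_k\equiv a$.
\begin{enumerate}
\item If $a=0$, then $\gamma$ is admissible and $E[S(\gamma,\zeta)]\le E[S(x,\xi)]+CTh$.
\item If $0<a\le1$, then $|\zeta_k|\le C$, $E[|\zeta_k-\xi_k|^2]\le Cah$ and $E[S(\gamma,\zeta)]\le E[S(x,\xi)]+Ch/a$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Apply \eqref{taylor} at $(x_k,\xi_k)$ with $(y,F)=(y_k,-ay_k)$. The linear term has mean zero by \eqref{velocity}. The $\nu_j$ are orthogonal, so $E[|y_k|^2]\le nh^2=Th/\lambda$. If $a>0$, then $\sum_j\pi_{k,j}\le1/(\tau a)$, which gives $a|y_k|\le2/\lambda$ and $E[|y_k|^2]\le h/(\lambda a)$.
\end{proof}

The second construction makes a walk follow a given curve, using the room left below the speed limit. We write $\langle g\rangle:=\limsup_{T\to\infty}T^{-1}\int_{-T}^0g\,dt$ and $|p|_1:=\sum_i|p^i|$.

\begin{Lemma}\label{tracking}
Let $0<\theta\le1$. Let $\gamma,p:(-\infty,0]\to\R^d$ be Lipschitz, with $p$ bounded, and suppose that
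$$|\gamma'|_\infty\le R-\theta,\qquad|p'-L_x(\gamma,t,\gamma')|\le C\theta\qquad\mbox{a.e.}$$
Then, with $\Lc$ and $\Lc_\zeta$ evaluated along $\gamma$,
$$-\bH_\delta\le\big\langle\Lc+\theta|p-\Lc_\zeta|_1\big\rangle+C\Big(\theta^2+\frac{h^2}{\theta^2}\Big).$$
\end{Lemma}
\begin{proof}
At a grid point $(x,t)$ with $t\le0$, put $y:=x-\gamma(t)$ and use the control
$$\xi:=\frac{\gamma(t)-\gamma(t-\tau)}\tau+F\in\Xi,\qquad F^i:=\theta\,{\rm sgn}\,y^i.$$
One jump changes $y^i$ by at most $2h$, and by $-\tau F^i$ on average. Let $[g]$ be the mean of $g$ over $[t-\tau,t]$. Jensen's inequality and Taylor's formula give
$$\Lc(x,t-\tau,\xi)\le[\Lc]+[L_x]\cdot y+[\Lc_\zeta]\cdot F+C(h+|y|^2+\theta^2).$$
Moreover,
\begin{align*}
\A^\xi(p\cdot y)&=-[p']\cdot y-p(t-\tau)\cdot F,\\
\A^\xi|y^i|^3&\le-3\theta|y^i|^2+Ch(|y^i|+h)\le-2\theta|y^i|^2+Ch^2/\theta.
\end{align*}
Note that $|p(t-\tau)-[p]|\le Ch$, $\theta|y|\le\theta^2+|y|^2$ and $h\le\theta^2+h^2/\theta^2$. Hence, for a large constant $C_1$, the function $f:=p\cdot y+C_1\theta^{-1}\sum_i|y^i|^3$ satisfies
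$$\E^\xi f\le\big[\Lc+\theta|p-\Lc_\zeta|_1\big]+C(\theta^2+h^2/\theta^2).$$
Average this inequality along the walk that starts at the point $x_0$ of (c). The expectations of $\A^\xi f$ telescope, and $f$ is bounded from below. Letting $T\to\infty$ completes the proof.
\end{proof}

\section{Hyperbolic scaling limit - non-autonomous case}

\subsection{Error estimate}

Together with Proposition \ref{cfl}, the next theorem gives the third bound of \eqref{main}.

\begin{Thm}\label{general}
\begin{enumerate}
\item We have $\bH_\delta(c)\le\bH(c)+Ch$.
\item If $m>0$, we have $\bH_\delta(c)\ge\bH(c)-C(h+h^2/m^2)$.
\item We have $|\bH_\delta(c)-\bH^\lambda(c)|\le C\sqrt h$.
\end{enumerate}
\end{Thm}
\begin{proof}
1. Apply Lemma \ref{smoothing} with $a=1$ to the walk of (b). By (a),
$$-\bH-C(h+1/T)\le E[S(\gamma,\zeta)]\le-\bH_\delta+Ch.$$
Now let $T\to\infty$.

2. Let $\gamma$ be an orbit in the support of a Mather measure that attains $s(c)$, and let $p:=\Lc_\zeta(\gamma,t,\gamma')$. Then $p$ is bounded and $p'=L_x$. By (W1) and (W3), $\langle\Lc\rangle=-\bH$. Apply Lemma \ref{tracking} with $\theta=\min\{m,\sqrt h\}$.

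3. Lemma \ref{smoothing} with $a=0$, together with (a) and (b), gives $\bH_\delta-\bH^\lambda\le C(Th+1/T)$. For the converse, take the polygon of (c) and use the controls $\xi_k:=\zeta_k$. Then $x_k-\gamma_k=\sum_{j<k}\nu_j$ has mean zero and second moment at most $CTh$. By \eqref{taylor} at the deterministic point $(\gamma_k,\zeta_k)$, we get $E[S(x,\xi)]\le S(\gamma,\zeta)+CTh$. Hence $\bH^\lambda-\bH_\delta\le C(Th+1/T)$. Choose $T=\lceil h^{-1/2}\rceil$.
\end{proof}

Consequently, along meshes of a fixed ratio $\lambda$, we have $\bH_\delta(c)\to\bH(c)$ if and only if $d\lambda s(c)\le1$. Comparing with \eqref{soga}, we find $d\lambda_1s(c)\le1$ for all $c\in P$. Thus $m\ge(d\lambda)^{-1}-(d\lambda_1)^{-1}$, and
$$\sup_{c\in P}|\bH_\delta(c)-\bH(c)|\le Ch$$
holds uniformly for $\lambda$ in each compact subset of $(0,\lambda_1)$.

\subsection{One space dimension}

When $d=1$, we have $R=1/\lambda$ and the noise vanishes at the speed limit:
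\begin{equation}\label{variance}
E_k[\nu_k^2]=h^2(1-\lambda^2\xi_k^2)\le2h^2(1-|\xi_k|/R).
\end{equation}
So the room left below the speed limit always suffices to absorb the noise.

\begin{Thm}\label{one}
If $d=1$, we have $|\bH_\delta(c)-\bH^\lambda(c)|\le Ch$.
\end{Thm}
\begin{proof}
We use Freedman's inequality \cite{F}: if $y$ is a sum of martingale differences bounded by $\beta$, whose conditional variances add up to at most $\sigma^2$, then
$${\rm Prob}(|y|\ge R)\le2\exp\Big(-\frac{R^2}{2(\sigma^2+\beta R)}\Big).$$
Take $T=1/h$, so that $n\le Ch^{-2}$.

Apply \eqref{future} to the walk of (b) with $a_k:=1-|\xi_k|/R$. Since $\tau a_j\pi_{k,j}=\pi_{k,j-1}-\pi_{k,j}$, the bound \eqref{variance} gives
$$\sum_j\pi_{k,j}^2E_j[\nu_j^2]\le\frac{2h^2}\tau\sum_j\tau a_j\pi_{k,j}\le\frac{2h}\lambda.$$
Hence, for the event $\Omega':=\{\max_k|y_k|>R\}$,
\begin{equation}\label{rare}
E[y_k^2]\le Ch,\qquad{\rm Prob}(\Omega')\le2ne^{-1/(Ch)}\le Ch.
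\end{equation}
Outside $\Omega'$ we have $|\zeta_k|\le|\xi_k|+a_kR=R$, so the polygon is admissible. There, (a) and \eqref{taylor} give
$$S(x,\xi)\ge-\bH^\lambda-Ch-\ell-\frac Cn\sum_ky_k^2,\qquad\ell:=\frac1n\sum_kDL_k(x_k,\xi_k)\cdot(y_k,-a_ky_k).$$
We have $E[\ell]=0$ and $E[\ell^2]\le Ch$, and $S(x,\xi)$ is bounded. By \eqref{rare} and the Cauchy-Schwarz inequality, $\Omega'$ contributes $O(h)$ to the expectations of $\ell$ and $S(x,\xi)$. Therefore $-\bH_\delta\ge-\bH^\lambda-Ch$.

For the converse, take the polygon of (c) and set $a_k:=1-|\zeta_k|/R$. Let $k^\ast$ be the first index with $|x_k-\gamma_k|>R$. Use the control $\xi_k:=\zeta_k+a_k(x_k-\gamma_k)$ for $k<k^\ast$, and $\xi_k:=0$ afterwards. For $k<k^\ast$, we have $0\le1-|\xi_k|/R\le2a_k$. Redefine
$$y_k:=\sum_{j<k}\tilde\pi_{k,j}\,\nu_j{\bf 1}_{\{j<k^\ast\}},\qquad\tilde\pi_{k,j}:=\prod_{j<i<k}(1-\tau a_i).$$
Then $y_k=x_k-\gamma_k$ for $k\le k^\ast$. The weights are deterministic, so $E[y_k]=0$. Since $\tau a_j\tilde\pi_{k,j}=\tilde\pi_{k,j}-\tilde\pi_{k,j-1}$, we obtain \eqref{rare} again. Outside $\Omega'$ we have $k^\ast\ge n$, and so $(x_k,\xi_k)=(\gamma_k+y_k,\zeta_k+a_ky_k)$ for all $k<n$. Apply \eqref{taylor} at $(\gamma_k,\zeta_k)$ and treat $\Omega'$ as before. This gives
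$$-\bH_\delta\le E[S(x,\xi)]\le S(\gamma,\zeta)+Ch\le-\bH^\lambda+Ch.$$
\end{proof}

\subsection{Optimality}

\begin{Thm}\label{sharp}
Let $c=0$.
\begin{enumerate}
\item For $d\ge1$ and $L=\frac12|\zeta|^2+\sin^2\pi x^1$, we have $s(0)=0$ and $\bH-\bH_\delta\ge h/C$.
\item For $d\ge2$ and $L=\frac12|\zeta-e_1|^2+\sin^2\pi(x^1-t)$, we have $s(0)=1$. For all meshes with $m=R-1\ge0$,
$$\bH-\bH_\delta\ge C^{-1}\big(h+\min\{\sqrt h,(h/m)^2\}\big).$$
\end{enumerate}
\end{Thm}
\begin{proof}
In both cases $\bH(0)=0$ and the Mather measures are carried by $\{L=0\}$, which gives $s(0)$. Put $(y,w):=(x^1,-\xi^1)$ in the first case and $(y,w):=(x^1-t,1-\xi^1)$ in the second. A jump changes $y$ by at most $2h$, with mean $\tau w$ and second moment $2\beta\tau h$, where $C^{-1}\le\beta\le C$. In the second case, the lower bound on $\beta$ holds because the variance is $h^2/d-(\tau\xi^1)^2\ge h^2(d-1)/d^2$. Hence, for a smooth $1$-periodic function $f(y)$ and all $\xi\in\Xi$,
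\begin{equation}\label{Q}
\E^\xi f\ge Q[f]:=\tfrac14w^2+wf'+\tfrac12\sin^2\pi y+\beta hf''-Ch^2(1+\|f'''\|_\infty).
\end{equation}
By \eqref{test}, it suffices to bound $Q[f]$ from below. Let $\eta>0$ be a small constant.

For $f=\eta\sin^2\pi y$, we have $\frac14w^2+wf'\ge-f'^2\ge-4\pi^2\eta^2\sin^2\pi y$ and $f''=2\pi^2\eta(1-2\sin^2\pi y)$. Thus $Q[f]\ge h/C$. This proves the claim 1, and the claim 2 for $m\ge\sqrt h$.

Let $0\le m\le\sqrt h$ in the claim 2, and put $r:=\eta\min\{h^{1/4},h/m\}\ge\eta\sqrt h$. Fix a smooth nondecreasing function $\Theta$ with $\Theta'=0$ outside $[-2,2]$ and $\Theta''\ge1$ on $[-1,1]$. Set
\begin{equation}\label{bump}
f(y):=\eta\,\frac{r^4}h\,\Theta\Big(\frac yr\Big)\qquad\mbox{for $|y|\le\frac14$}.
\end{equation}
Since $r^4\le h$, we can extend $f$ periodically so that its first three derivatives are $O(\eta)$ on $[\frac14,\frac34]$. On that interval $Q[f]\ge\frac18$. The last term of \eqref{Q} is $O(hr)=o(r^2)$. For $|y|\le\frac14$, the speed limit $w\ge-m$ and $f'\ge0$ give
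$$wf'\ge-C\eta mr^3/h\ge-C\eta^2r^2.$$
If $|y|\le r$, then $\beta hf''\ge\eta r^2/C$. If $r\le|y|\le\frac14$, then $\frac12\sin^2\pi y+\beta hf''\ge2r^2-C\eta r^2$. For small $\eta$, we conclude that $Q[f]\ge\eta r^2/C$ everywhere.
\end{proof}

The rate $\sqrt h$ also occurs strictly beyond the threshold. In the second example, take $R=1$ and $c=c^1e_1$ with $c^1\ge0$. Then $\bH^\lambda(c)=c^1$ and $\Lc+c^1\ge L$ for velocities in $\Xi$. So the same $f$ gives $\bH^\lambda(c)-\bH_\delta(c)\ge\sqrt h/C$. For large $c^1$ we have $\bH(c)>c^1$, that is, $m<0$.

\section{Hyperbolic scaling limit - autonomous case}

Let $L=L(x,\zeta)$. Now a curve can be slowed down to make room below the speed limit.

\subsection{Error estimate}

Let $\en(x,\zeta):=\zeta\cdot L_\zeta-L=\zeta\cdot\Lc_\zeta-\Lc$ be the energy. If a curve is reparametrized so that $dt$ becomes $(1+\vartheta(t))dt$, the action of $\Lc+A$, with $A$ a constant, becomes the integral in the old time of
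\begin{equation}\label{slow}
(1+\vartheta)\Big\{\Lc\Big(\gamma,\frac{\gamma'}{1+\vartheta}\Big)+A\Big\}=\Lc(\gamma,\gamma')+A+\vartheta\big(A-\en(\gamma,\gamma')\big)+O(\vartheta^2).
\end{equation}
The remainder is uniform for $|\gamma'|\le C$ and $-\frac12\le\vartheta\le C$.

\begin{Lemma}\label{energy}
\begin{enumerate}
\item Every curve with $|\gamma'|\le C$ satisfies
$$\int(\bH-\en)^2dt\le C\int(\Lc+\bH)dt+C.$$
\item We have $\bH-\bH^\lambda\le Cm_-^2$.
\item There are an admissible curve $\gamma$ on $(-\infty,0]$ and a bounded Lipschitz function $p$ such that $|\int_{-T}^0(\Lc+\bH^\lambda)dt|\le C$ for all $T$, and
$$p'=L_x(\gamma,\gamma'),\qquad R\,|p-\Lc_\zeta(\gamma,\gamma')|_1=\bH^\lambda-\en(\gamma,\gamma')\qquad\mbox{a.e.}$$
\end{enumerate}
\end{Lemma}
\begin{proof}
1. Use \eqref{slow} with $A=\bH$ and $\vartheta=\eta(\en-\bH)$ for a small constant $\eta>0$, and apply (W1) to the reparametrized curve.

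2. By Proposition \ref{cfl}, we may assume $m<0$. Take an orbit in the support of a Mather measure that attains $s(c)$. Its energy is constant, and equals $\bH$ by the claim 1 and (W3). Reparametrization with $\vartheta=m_-/R$ makes the orbit admissible. By \eqref{slow}, its mean action is then at most $-\bH+Cm_-^2$.

3. Let $u(x)$ be the infimum of $\int(\Lc+\bH^\lambda)dt$ over admissible curves of any duration that end at $x$. This function is bounded by \eqref{AT}, and is Lipschitz because a straight segment can be appended to any curve. For an admissible curve, the defect
$$\int_a^b(\Lc+\bH^\lambda)dt-u(\gamma(b))+u(\gamma(a))$$
is nonnegative and additive in the interval. It is at most $C$ for a minimizer of $A_{j^2}$, and hence at most $C/j$ on some subinterval of length $j$. Translate these subintervals to $[-j,0]$. The Arzel\`a-Ascoli theorem and lower semicontinuity of the action yield an admissible $\gamma$ on $(-\infty,0]$ with zero defect. It satisfies the asserted bound on the action.

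On each $[-T,0]$, this curve minimizes $\int(\Lc+\bH^\lambda)dt$ among admissible curves with the same end points and free duration. The maximum principle \cite[Chapter I, Theorem 1]{PMP} gives a constant $p_0\ge0$ and a function $p$, not both zero, such that $p'=p_0L_x$ and, for a.e. $t$, the function
$$\Xi\ni\zeta\mapsto p(t)\cdot\zeta-p_0\big(\Lc(\gamma(t),\zeta)+\bH^\lambda\big)$$
attains its maximum at $\gamma'(t)$, with maximal value $0$. If $p_0=0$, then $R|p|_1=0$, which is excluded. So we may take $p_0=1$, and then $|p|\le C$. Along a subsequence $T\to\infty$, we obtain $p$ on $(-\infty,0]$. The first-order condition for the maximum reads $(p-\Lc_\zeta)\cdot\gamma'=R|p-\Lc_\zeta|_1$. Since $p\cdot\gamma'=\Lc+\bH^\lambda$, the left hand side equals $\bH^\lambda-\en$.
\end{proof}

\begin{Thm}\label{auto}
If $L$ is autonomous, we have $|\bH_\delta(c)-\bH^\lambda(c)|\le C\big(h+(m_-h)^{2/3}\big)$. In particular, $|\bH_\delta(c)-\bH(c)|\le Ch$ on the whole range $d\lambda s(c)\le1$.
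\end{Thm}
\begin{proof}
Let $\gamma,p$ be as in Lemma \ref{energy}. Along $\gamma$ we have $0\le\bH^\lambda-\en\le\bH-\en$, so the claims 1 and 2 of that lemma give
$$\langle\bH^\lambda-\en\rangle\le C(\bH-\bH^\lambda)^{1/2}\le Cm_-.$$
For $0<\theta\le\sqrt h$ and $\sigma:=1-\theta/R$, the functions $\gamma(\sigma t)$ and $p(\sigma t)$ satisfy the hypotheses of Lemma \ref{tracking}. For this pair, \eqref{slow} with $A=\bH^\lambda$ and the claim 3 give
$$\langle\Lc\rangle\le-\bH^\lambda+C(m_-\theta+\theta^2),\qquad\langle|p-\Lc_\zeta|_1\rangle\le C(m_-+\theta).$$
Therefore $\bH^\lambda-\bH_\delta\le C(m_-\theta+\theta^2+h^2/\theta^2)$. Choose $\theta=\sqrt h$ if $m_-\le\sqrt h$, and $\theta=(h^2/m_-)^{1/3}$ otherwise.

For the converse, we may assume $\bH_\delta\ge\bH^\lambda$. Apply Lemma \ref{smoothing} with $0<a\le1$ to the walk of (b). The mean action $I:=T^{-1}\int_{-T}^0\Lc dt$ of the resulting polygon satisfies $E[I]\le-\bH_\delta+Ch/a$. By Lemma \ref{energy},
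$$E\Big[\frac1T\int_{-T}^0(\bH-\en)^2dt\Big]\le C\Big(m_-^2+\frac ha+\frac1T\Big).$$
Reparametrize step $k$ with $\vartheta:=|\zeta_k-\xi_k|_\infty/R$. Then $0\le\vartheta\le C$ and $E[\vartheta^2]\le Cah$, and the new curve is admissible. Hence \eqref{AT}, \eqref{slow} and $\bH^\lambda\le\bH$ give
$$-\frac CT\le I+\bH^\lambda+\frac1T\int_{-T}^0\big(\vartheta\,|\bH-\en|+C\vartheta^2\big)dt.$$
Take expectations, use the Cauchy-Schwarz inequality and let $T\to\infty$. We obtain
$$\bH_\delta-\bH^\lambda\le C\big(h/a+m_-\sqrt{ah}\,\big).$$
Choose $a=1$ if $m_-\le\sqrt h$, and $a=(h/m_-^2)^{1/3}$ otherwise.
\end{proof}

\subsection{Optimality}

\begin{Thm}\label{sharp2}
Let $d\ge2$, $c=0$ and $L=\frac12|\zeta-e_1-e_2|^2+\sin^2\pi(x^1-x^2)$. Then $m=R-1$ and
$$\bH^\lambda-\bH_\delta\ge C^{-1}\big(h+(m_-h)^{2/3}\big).$$
\end{Thm}
\begin{proof}
The Mather measures are carried by $\{L=0\}$, so $s(0)=1$. The minimum of $L$ for velocities in $\Xi$ is $m_-^2$, and it is attained along a line in $\{x^1=x^2\}$. Hence $\bH^\lambda=-m_-^2$. Put $y:=x^1-x^2$ and $w:=\xi^2-\xi^1$. We claim that
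$$\tfrac12|\xi-e_1-e_2|^2-m_-^2\ge m_-|w|+\tfrac14w^2\qquad\mbox{on $\Xi$}.$$
This is clear for $m\ge0$. For $m<0$, write $1-\xi^i=m_-+w_i$ with $w_i\ge0$ $(i=1,2)$ and use $w=w_1-w_2$.

A jump changes $y$ with mean $\tau w$ and second moment $2h^2/d$. Hence $\E^\xi f+\bH^\lambda\ge m_-|w|+Q[f]$, with $Q$ as in \eqref{Q}. The function $\eta\sin^2\pi y$ gives the lower bound $h/C$, which suffices for $m_-\le\sqrt h$.

For $m_-\ge\sqrt h$, put $r:=(m_-h)^{1/3}\ge\sqrt h$. Use \eqref{bump}, now with $\Theta$ supported in $[-2,2]$ and $\Theta''\ge1$ on $[-1,1]$, and set $f=0$ on $[\frac14,\frac34]$. For small $\eta$ we have $|f'|\le m_-$, so $m_-|w|+wf'\ge0$. As in the proof of Theorem \ref{sharp}, the remaining terms add up to at least $\eta r^2/C$. We conclude by \eqref{test}.
\end{proof}

\subsection{Absence of first-order expansion}

\begin{Thm}\label{no}
Let $d\ge2$ and let $P\subset\R^d$ be compact. There is an autonomous $C^\infty$-Lagrangian, quadratic in $\zeta$, with $\bH=s=0$ on $P$ and the following property. For every rational $\lambda\in(0,1/d]$, along the meshes of ratio $\lambda$,
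$$\liminf_{h\to0}\,\max_{c\in P}\frac{\bH_\delta(c)}h\le0,\qquad\limsup_{h\to0}\,\min_{c\in P}\frac{\bH_\delta(c)}h\ge\frac1{8d\lambda}.$$
\end{Thm}

We construct a family of Lagrangians in which each of the two behaviors is dense. Write $\ep:=h/(2d\lambda)$. For a time-independent $f$, Taylor's formula gives
\begin{equation}\label{gen}
\A^\xi f=-\xi\cdot\nabla f+\ep\Delta f+O(h^2\|\nabla^3f\|_\infty).
\end{equation}
Identify $\T^d$ with $[-\frac12,\frac12]^d$ and set
$$X:=8x^1,\qquad Y:=8x^2,\qquad Z:=1-X^2-Y.$$
Choose a smooth vector field $b$ and a smooth function $\phi$ on $\T^d$ such that, on $[-\frac13,\frac13]^d$,
$$b=\Big(\frac{Z-Y^2}{16},\frac{XY^2}8,0,\ldots,0\Big),\qquad\Delta\phi=\frac{X-1}4.$$
On this cube,
\begin{equation}\label{flow}
b\cdot\nabla X=\tfrac12(Z-Y^2),\qquad b\cdot\nabla Y=XY^2,\qquad b\cdot\nabla Z=-XZ.
\end{equation}
Let $K$ be the boundary of the region $\{Y>0,Z>0\}$ within the plane $x^3=\cdots=x^d=0$. It consists of the two zeros $A_\pm$ of $b$ at $(X,Y)=(\pm1,0)$ and two orbits joining them, one on $\{Y=0\}$ and one on $\{Z=0\}$.

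Let $\chi\in C_c^\infty((-\frac12,\frac12)^d)$ be $1$ on $[-\frac13,\frac13]^d$, and set $f_0:=\phi-\chi\,c\cdot x$. Let $\mathcal V$ be the closure in $C^\infty(\T^d)$ of the nonnegative functions that vanish near $K$. It is a convex cone and a complete metric space. For $V\in\mathcal V$, define
$$L:=\tfrac12|\zeta+b(x)|^2+\nabla\phi(x)\cdot\zeta+U(x)+V(x).$$
Here $U\ge0$ is a fixed smooth function that vanishes on $[-\frac15,\frac15]^d$. We take it so large outside $[-\frac14,\frac14]^d$ that, for all $\zeta$ and all $c\in P$,
\begin{equation}\label{gauge}
\Lc-\zeta\cdot\nabla f_0\
\begin{cases}
=\frac12|\zeta+b|^2+U+V&\mbox{on $[-\frac14,\frac14]^d$},\\
\ge1&\mbox{elsewhere}.
\end{cases}
\end{equation}
The constant curves at $A_\pm$ have zero action, so $\bH=s=0$ on $P$. In the next two lemmas, $\lambda\le1/d$ is fixed and constants may depend on $V$ and $\lambda$.

\begin{Lemma}\label{high}
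If $V$ vanishes near $K$, then $\liminf_{h\to0}\min_P\bH_\delta/\ep\ge\frac14$.
\end{Lemma}
\begin{proof}
By \eqref{flow}, $I:=\log Z-1/Y$ is a first integral of $b$ in $\{Y>0,Z>0\}$. As a function of $(X,Y)$, it has one critical point and tends to $-\infty$ at the boundary. For very negative $I_0$, put $q_0:=(I-I_0)^2+\sum_{i\ge3}(x^i)^2$. Then $\Gamma:=\{q_0=0\}$ is a compact regular curve close to $K$. For small $r>0$, on the tube $\{q_0\le3r\}$ we have
$$U=V=0,\qquad|b|_\infty\le\tfrac18,\qquad b\cdot\nabla q_0=0,\qquad C^{-1}q_0\le|\nabla q_0|^2\le Cq_0.$$
Let $q_1:=r(1+\dist(x,\Gamma)/d)\in[r,2r]$. Set $q:=\min\{q_0,q_1\}$ on the tube and $q:=q_1$ elsewhere. Take $g\in C^\infty(\T^d)$ with $g=\frac14\log Z$ on the tube. For small $\eta>0$ and large $M$, consider
$$f:=f_0+\ep g+\eta q+Mq^2.$$

At a point where $q\ge r$, the function $q$ is touched from above by $q_0$ or by $r(1+|\cdot-x'|/d)$, where $x'$ is a nearest point of $\Gamma$. The touching function has bounded second derivatives on a neighborhood of fixed size, and its gradient has length at least $1/C$. Let $\xi$ be the unit vector along this gradient; it lies in $\Xi$ because $R\ge1$. Then $\E^\xi f\le C-M/C+CMh$. We fix $M$ so that this is at most $-1$ for small $h$.

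At a point where $q<r$, take $\xi:=-b+\eta\nabla q\in\Xi$. We have $b\cdot\nabla g+\Delta\phi=-\frac14$ by \eqref{flow}. Hence \eqref{gen} and \eqref{gauge} give, for small $h$,
$$\E^\xi f\le-\tfrac12\eta^2|\nabla q|^2-\tfrac14\ep+C(\eta h+hq+h^2)\le-\tfrac14\ep+C\eta h.$$
By \eqref{test}, $\bH_\delta\ge\ep/4-C\eta h$ for all $c\in P$. Since $\eta$ is arbitrarily small, the assertion follows.
\end{proof}

Choose smooth functions $\chi_j\ge0$ that vanish near $K$, equal $1$ where $\dist(x,K)\ge2^{-j}$, and satisfy $\|\chi_j\|_{C^k}\le C_k2^{jk}$. Then $V_\ast:=\sum_{j\ge1}2^{-j^2}\chi_j$ belongs to $\mathcal V$.

\begin{Lemma}\label{low}
If $V\ge\eta V_\ast$ for some $\eta>0$, then $\limsup_{h\to0}\max_P\bH_\delta/\ep\le0$.
\end{Lemma}
\begin{proof}
Let $D(x):=\dist(x,\{A_-,A_+\})$. We first show that Mather measures on the grid satisfy
\begin{equation}\label{conc}
\int D\,d\mu_\delta\to0\qquad\mbox{uniformly in $c\in P$}.
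\end{equation}
Take a sequence along which $h\to0$, $c$ converges and $\mu_\delta$ converges weakly. The limit measure is closed, and has action $0$ by Theorem \ref{general}. By \eqref{gauge}, it is carried by $\{x\in K,\ \zeta=-b(x)\}$. Closedness then makes its $x$-marginal invariant under the flow of $b$. So the marginal is carried by $\{A_-,A_+\}$, which proves \eqref{conc}.

By \eqref{test} and \eqref{conc}, it is enough to find $f$ with
\begin{equation}\label{goal}
\E^\xi f\ge-\ep\big(CD(x)+o(1)\big)\qquad\mbox{uniformly in $x$, $\xi\in\Xi$ and $c\in P$}.
\end{equation}
Put $\sigma:=\log(1/\ep)$, $r:=\sigma^{-2}$ and $M:=4|\nabla Z(A_-)|^2$. Let $\vartheta$ be smooth and nondecreasing, with $\vartheta=0$ on $(-\infty,-\frac12]$ and $\vartheta=1$ on $[\frac12,\infty)$. Define $f:=f_0+\ep\chi\psi$, where
$$\psi:=(1-\vartheta(X))\,\psi_0+\sigma\,\vartheta(X)\,\vartheta\Big(10-\frac Yr\Big),\qquad\psi_0:=\log\Big(1+\frac{Z^2}{M\ep}\Big).$$
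We have $|\psi|\le C\sigma$ and $|\nabla^j\psi|\le C\ep^{-j/2}$ for $j=1,2,3$. By \eqref{gen} and \eqref{gauge}, $\E^\xi f\ge1-C\sqrt\ep$ outside $[-\frac14,\frac14]^d$. On this cube, minimization in $\xi$ gives
$$\E^\xi f\ge V+\ep(J+\Delta\phi)-C\ep^{3/2},\qquad J:=b\cdot\nabla\psi+\ep\Delta\psi-\tfrac\ep2|\nabla\psi|^2.$$
Where $\dist(x,K)\ge r$, we have $V\ge\eta\exp(-C(\log\sigma)^2)\gg\sqrt\ep$ and $\ep|J|\le C\sqrt\ep$, so \eqref{goal} holds.

It remains to show $J+\Delta\phi\ge-CD-o(1)$ where $\dist(x,K)\le r$. Put $q:=Z^2/(Z^2+M\ep)\in[0,1]$ and $\kappa:=|\nabla Z|^2/M$. By \eqref{flow},
\begin{gather*}
b\cdot\nabla\psi_0=-2Xq,\qquad\tfrac\ep2|\nabla\psi_0|^2=2\kappa q(1-q),\\
\ep\Delta\psi_0=2\kappa(1-q)(1-2q)+O(\sqrt\ep).
\end{gather*}
There are four cases.

(i) $X\le-\frac12$. Here $\psi=\psi_0$. Since $X=-1$ and $\kappa=\frac14$ at $A_-$,
$$J\ge2q+\tfrac12(1-q)(1-3q)-CD-o(1)=\tfrac12+\tfrac32q^2-CD-o(1).$$
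This suffices, because $\Delta\phi(A_-)=-\frac12$.

(ii) $X\ge\frac12$. Here $\psi=\sigma\vartheta(10-Y/r)$, and $|Y|\le11r$ wherever $\nabla\psi\ne0$. Since $b\cdot\nabla Y=XY^2$, we get $|J|\le C(\sigma r+\ep\sigma^2r^{-2})=o(1)$. This suffices, because $\Delta\phi(A_+)=0$.

In the last two cases $|X|\le\frac12$, so $D\ge1/C$ and we only need $J\ge-C$.

(iii) $x$ is within $r$ of the edge $\{Y=0\}$. Then $|Y|\le8r$ and $Z\ge\frac12$. Near $x$ we have $\psi=\sigma+(1-\vartheta(X))\log(\ep+Z^2/M)$, whose derivatives are bounded.

(iv) $x$ is within $r$ of the edge $\{Z=0\}$. Then $Y\ge\frac12$, $b\cdot\nabla X<0$ and $\psi=(1-\vartheta(X))\psi_0$. The only unbounded term of $J$ is $-\vartheta'(X)(b\cdot\nabla X)\psi_0$, and it is nonnegative.

This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{no}]
For rational $\lambda\in(0,1/d]$ and $j\in\N$, let $\mathcal O^+_{\lambda,j}$ be the set of $V\in\mathcal V$ such that $\min_P\bH_\delta/\ep>\frac14-\frac1j$ for some mesh of ratio $\lambda$ with $h<1/j$. Define $\mathcal O^-_{\lambda,j}$ in the same way with the condition $\max_P\bH_\delta/\ep<\frac1j$.

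By the claim 1 of Theorem \ref{grid}, $\bH_\delta$ is $1$-Lipschitz in $V$ for the supremum norm, so these sets are open. By Lemma \ref{high}, $\mathcal O^+_{\lambda,j}$ contains all elements of $\mathcal V$ that vanish near $K$. By Lemma \ref{low}, $\mathcal O^-_{\lambda,j}$ contains $V+\eta V_\ast$ for all $V\in\mathcal V$ and $\eta>0$. Hence all these sets are dense. By Baire's theorem they have a common element, and the corresponding Lagrangian has the required property.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AIPS} N. Anantharaman, R. Iturriaga, P. Padilla and H. S\'anchez-Morgado, Physical solutions of the Hamilton-Jacobi equation, Discrete Contin. Dyn. Syst. Ser. B {\bf 5} (2005), 513--528.
\bibitem{Av} Y. Averboukh, Continuous time Markov chain based approximation of stationary and weak KAM Hamilton-Jacobi equations, arXiv:2407.11649.
\bibitem{BXZZ} X. Bai, X. Xu, K. Zhang and M. Zhou, A counterexample for the principal eigenvalue of an elliptic operator with large advection, arXiv:2311.06475.
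\bibitem{Be} P. Bernard, Young measures, superposition and transport, Indiana Univ. Math. J. {\bf 57} (2008), 247--275.
\bibitem{BFZ} A. Bouillard, E. Faou and M. Zavidovique, Fast weak-KAM integrators for separable Hamiltonian systems, Math. Comp. {\bf 85} (2016), 85--117.
\bibitem{CM} F. Camilli and C. Mendico, A fully discrete variational approximation of Mather measures and sets, arXiv:2609.15281.
\bibitem{CIS} G. Contreras, R. Iturriaga and H. S\'anchez-Morgado, Weak solutions of the Hamilton-Jacobi equation for time periodic Lagrangians, arXiv:1307.0287.
\bibitem{E} L. C. Evans, Towards a quantum analog of weak KAM theory, Comm. Math. Phys. {\bf 244} (2004), 311--334.
\bibitem{F} D. A. Freedman, On tail probabilities for martingales, Ann. Probab. {\bf 3} (1975), 100--118.
\bibitem{JS} K. Jane\v{c}ek and S. E. Shreve, Asymptotic analysis for optimal investment and consumption with transaction costs, Finance Stoch. {\bf 8} (2004), 181--206.
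\bibitem{Mane} R. Ma\~n\'e, Generic properties and problems of minimizing measures of Lagrangian systems, Nonlinearity {\bf 9} (1996), 273--310.
\bibitem{Mather} J. N. Mather, Action minimizing invariant measures for positive definite Lagrangian systems, Math. Z. {\bf 207} (1991), 169--207.
\bibitem{MNT} H. Mitake, P. Ni and H. V. Tran, Vanishing discount and viscosity selection problems for mechanical Hamilton-Jacobi equations, arXiv:2609.24009.
\bibitem{NS} T. Nishida and K. Soga, Difference approximation to Aubry-Mather sets of the forced Burgers equation, Nonlinearity {\bf 25} (2012), 2401--2422.
\bibitem{PMP} L. S. Pontryagin, V. G. Boltyanskii, R. V. Gamkrelidze and E. F. Mishchenko, The Mathematical Theory of Optimal Processes, Interscience, 1962.
\bibitem{S1} K. Soga, More on stochastic and variational approach to the Lax-Friedrichs scheme, Math. Comp. {\bf 85} (2016), 2161--2193.
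\bibitem{S} K. Soga, Weak KAM theory for action minimizing random walks, Calc. Var. Partial Differential Equations {\bf 60} (2021). Numbering follows arXiv:2010.12193.
\bibitem{Ta} F. Takens, Heteroclinic attractors: time averages and moduli of topological conjugacy, Bol. Soc. Brasil. Mat. {\bf 25} (1994), 107--120.
\bibitem{TZ} S. N. T. Tu and J. Zhang, On the regularity of stochastic effective Hamiltonian, arXiv:2312.15649.
\bibitem{Y} Y. Yu, A remark on the semi-classical measure from $-\frac{h^2}2\Delta+V$ with a degenerate potential $V$, Proc. Amer. Math. Soc. {\bf 135} (2007), 1449--1454.
\bibitem{Z} K. Zhang, Regularity effects on the small-diffusion asymptotics of the principal eigenvalue: non-convergence and convergence, arXiv:2610.37259.
\end{thebibliography}

\end{document}
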